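# Interaction under an exact light cone: rigidity and existence on Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether particles described by a wave function in Fock space can interact when no influence travels faster than light, at any length scale. We prove two results for translation-invariant dynamics in space dimension $d\ge2$. First, such a dynamics is free as soon as one-particle states keep a bounded expectation of $2^N$ for a short time, where $N$ is the particle number. Nothing is assumed about the form or domain of the Hamiltonian. Second, without this bound, interacting dynamics with an exact light cone exist in every dimension, including $d=3$.

## 1. The problem and previous work

Relativistic quantum theory in the particle-position representation asks for a unitary evolution in which neither propagation nor interaction is faster than light. Lienert and Tumulka [1] made these requirements into axioms. As for the Dirac equation, negative energies are allowed. The best previous results on interaction in this setting are as follows.

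* **One dimension.** Lienert and Nickel constructed models with contact interactions [2], and with particle creation through interior-boundary conditions [3].
* **Three dimensions, with a cut-off.** The rigorous models of Deckert and Nickel [4] and of Lill, Nickel and Tumulka [5] are local only up to a cut-off length $\delta>0$. The authors of [5] write: "It would be desirable to work without UV cut-off, but presently that is not an option in 1+3 dimensions."
* **Potentials.** Petrat and Tumulka [6] excluded interaction potentials without spin coupling from multi-time equations. They also showed that their models with potentials of range $\delta$ become free as $\delta\to0$. Deckert and Nickel [7] excluded Poincaré-invariant spin-coupling potentials for two Dirac particles.
* **Point sources.** Henheik and Tumulka [8] excluded the creation of free Dirac particles at a fixed point in three dimensions. They work in a truncated Fock space and prescribe the Hamiltonian in its top sector.

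The triviality theorems of Haag [9] and Powers [10] concern covariant fields with positive energy and do not apply here.

To my knowledge, there was neither a translation-invariant interacting example on Fock space with an exact light cone in $d\ge2$, nor an obstruction independent of the form of the Hamiltonian. We give both.

The rigidity proof has parallels with the method of Deckert and Nickel [7]. They use the consistency of evolutions at spacelike separation, and they isolate the first-order part of a commutator to force an operator into a commutant. Here, condition (C) below is consistency in integrated form. Lemma 4 extracts the first-order part of an arbitrary causal dynamics and places it in the commutant of the configuration observables, including particle number.

## 2. Results

Let $\mathfrak k$ be a separable Hilbert space of internal states and $\mathfrak h=L^2(\mathbb R^d;\mathfrak k)$. Let $\mathcal F=\bigoplus_n\mathcal F_n$ be the bosonic or fermionic Fock space over $\mathfrak h$, with vacuum $\Omega$, number operator $N$ and (anti)symmetrizers $S_n$. Mixtures are allowed, with $\mathfrak k$ and $S_n$ graded. For $\psi\in\mathcal F_m$ and $\phi\in\mathcal F_n$ put
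$$\psi\cdot\phi=\binom{m+n}{m}^{1/2}S_{m+n}(\psi\otimes\phi).$$

For a Borel set $B\subset\mathbb R^d$, let $\mathcal F(B)$ be the space of states with all particles in $B$. If $B$ and $B'$ are disjoint, the product extends to a unitary $\mathcal F(B)\otimes\mathcal F(B')\to\mathcal F(B\cup B')$.

Let $\mathcal A(B)$ be the von Neumann algebra generated by the fields in $B$. It consists of the operators $\psi\cdot\phi\mapsto(A\psi)\cdot\phi$, where $\psi\in\mathcal F(B)$, $\phi\in\mathcal F(B^c)$, and $A$ is bounded on $\mathcal F(B)$. Write $B_r=\{x:\operatorname{dist}(x,B)\le r\}$.

A **dynamics** is a strongly continuous unitary group $U(t)$ on $\mathcal F$ that commutes with the space translations $\mathcal T_a$. The only translation-invariant vectors are the multiples of $\Omega$. After shifting the Hamiltonian by a constant, we therefore assume $U(t)\Omega=\Omega$.

The dynamics is **free** if it is the second quantization $\Gamma(u(t))$ of a unitary group on $\mathfrak h$. It has an **exact light cone** if, for all $B$ and $t$,
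$$U(t)\mathcal A(B)U(-t)\subset\mathcal A(B_{|t|}).\tag{L}$$

Condition (L) implies finite propagation speed and consistency:

**(P)** $U(t)\mathcal F(B)\subset\mathcal F(B_{|t|})$.

**(C)** $U(t)(\psi\cdot\phi)=U(t)\psi\cdot U(t)\phi$ whenever $\psi\in\mathcal F(B)$, $\phi\in\mathcal F(B')$ and $\operatorname{dist}(B,B')>2|t|$.

Indeed, write $\psi=A\Omega$ with $A\in\mathcal A(B)$, and put $A_t=U(t)AU(-t)$. Then $U(t)\psi=A_t\Omega\in\mathcal F(B_{|t|})$, and $U(t)(\psi\cdot\phi)=A_tU(t)\phi=(A_t\Omega)\cdot U(t)\phi$.

**Theorem 1 (rigidity).** *Let $d\ge2$. A dynamics satisfying (P) and (C) is free if and only if there are $t_0>0$ and a dense set of $g\in\mathfrak h$ such that*
$$\sup_{|t|\le t_0}\|2^{N/2}U(t)g\|<\infty.\tag{M}$$

Condition (M) is automatic if particle number is conserved, or if one particle can produce only boundedly many others. It also holds if the number produced has Poisson tails, uniformly for short times. For all such models, Theorem 1 excludes both contact interactions and interior-boundary conditions with moving sources, on the full Fock space and for any number of species.

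The restriction $d\ge2$ is needed. In $d=1$, let right-movers and left-movers acquire a fixed phase at each crossing, as in [2]. Then (P), (C) and (M) hold, but the dynamics is not free.

**Theorem 2 (existence).** *Let $d\ge1$, $p<1$ and $\mathfrak k=\ell^2(\mathbb N)\otimes L^2(\mathbb R)$. The bosonic Fock space carries a dynamics $U$ with an exact light cone that is not free. More precisely, there are a free dynamics $\Gamma(u(t))$ and a unit vector $\psi_*\in\mathfrak h$ such that:*

1. *$U(t)\psi_*=u(t)\psi_*$ for $t\le0$;*
2. *$U(15+t)\psi_*=\Gamma(u(t))U(15)\psi_*$ for $t\ge0$;*
3. *$U(15)\psi_*$ contains at least two particles with probability greater than $p$.*

Thus particles are produced permanently, and (M) cannot be dropped from Theorem 1.

A *hypersurface evolution* [1] assigns Hilbert spaces to Cauchy surfaces and composable unitaries to pairs of surfaces. The spaces factorize over disjoint regions and have a unique vacuum. *Interaction locality* (IL) says that the evolution acts as the identity on the factor of any region shared by the two surfaces. *Propagation locality* (PL) says that a state concentrated in a set stays concentrated in its domain of influence. For fermions, the tensor products are graded.

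**Corollary 3.** *Let $d\ge2$ and consider a hypersurface evolution satisfying (IL) and (PL). Suppose that on horizontal hyperplanes it is a dynamics on $\mathcal F$, with the usual localization and factorization, and that (M) holds. Then this dynamics is free.*

**Scope.** The example in Theorem 2 has infinitely many species, each with a continuous internal variable, and it uses a preferred frame. I do not decide whether an example violating (M) can be Lorentz covariant or have finite-dimensional $\mathfrak k$.

## 3. Proof of rigidity

We compare $U$ with two independent copies of itself. By (C), the two evolutions agree away from collisions between the copies. We show that these collisions can be neglected.

### 3.1 The first-order part

Let $V(t)$ be a strongly continuous unitary group. A bounded self-adjoint operator $F$ has **speed** $L>0$ if, for all $b$ and $t$,
$$V(t)\operatorname{ran}1_{F>b}\subset\operatorname{ran}1_{F>b-L|t|}.$$

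**Lemma 4.** *If $F$ has finite speed, the strong limit $\dot F=\lim_{t\to0}t^{-1}[F,V(t)]$ exists and is bounded. It commutes with every $G$ of finite speed that commutes with $F$. For $\chi\in C^1$, we have $t^{-1}[\chi(F),V(t)]\to\dot F\chi'(F)$ strongly.*

*Proof.* Put $a=L|t|$ and $P_k=1_{(ka,(k+1)a]}(F)$. The hypothesis at times $\pm t$ gives $P_kV(t)P_l=0$ for $|k-l|\ge2$.

Any bounded $T$ with this band property satisfies $\|[F,T]\|\le4a\|T\|$. Indeed, $F$ is within $a$ of $F_0=\sum_k kaP_k$, and $[F_0,T]$ consists of two off-diagonals, each of norm at most $a\|T\|$. Taking $T=V(t)$ and then $T=[G,V(t)]$ gives
$$\|[F,V(t)]\|\le4L|t|,\qquad \|[G,[F,V(t)]]\|=\|[F,[G,V(t)]]\|=O(t^2).\tag{1}$$

Between vectors in the domain of the generator, $V(-t)FV(t)$ is differentiable. By (1), its derivative at $0$ is a bounded form. It defines a bounded operator $\dot F$ with
$$V(-t)FV(t)-F=\int_0^tV(-s)\dot FV(s)\,ds.\tag{2}$$
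This gives the strong limit. The second estimate in (1) gives $[G,\dot F]=0$, and in particular $[F,\dot F]=0$.

By the Leibniz rule, (2) holds with $F,\dot F$ replaced by $\chi(F),\dot F\chi'(F)$ when $\chi$ is a polynomial. Approximation in $C^1$ gives the general case. ∎

Now let $V(t)=U(t)\otimes U(t)$ on $\mathcal F\otimes\mathcal F$. Denote the two finite sets of particle positions by $X,Y$ and the two number operators by $N_1,N_2$. Put
$$D=\min(1,\operatorname{dist}(X,Y)),$$
with $D=1$ if either set is empty.

For $0\le b<1$, the range of $1_{D>b}$ is the closed span of the spaces
$$\mathcal F(B)\otimes\mathcal F(B'),\qquad\operatorname{dist}(B,B')>b.\tag{3}$$
To see this, take $B,B'$ to be finite unions of rational balls. By (P), $D$ therefore has speed $2$.

Likewise, (P) shows that $\min(1,\operatorname{dist}(x,X))$ and $\min(1,\operatorname{dist}(x,Y))$ have finite speed for each $x\in\mathbb Q^d$. These functions generate the Borel $\sigma$-algebra on pairs of finite sets. By Lemma 4, $\dot D$ commutes with all of them. Hence
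$$\dot D\text{ preserves each sector }\mathcal F_m\otimes\mathcal F_n,\tag{4}$$
although $U$ need not conserve particle number.

### 3.2 Removing the collisions

Put $w=(3/2)^{N_1/2}(1+N_2)^{-1/2}$.

**Proposition 5.** *Let $d\ge2$ and let $I$ be a compact interval. Let $\Lambda:I\to\mathcal F\otimes\mathcal F$ be weakly continuous, with $\sup_I\|w^{-1}\Lambda(s)\|<\infty$. Assume that, for $s,s+\varepsilon\in I$,*
$$\langle\Lambda(s+\varepsilon),V(\varepsilon)\Psi\rangle=\langle\Lambda(s),\Psi\rangle\quad\text{whenever }\Psi\in\operatorname{ran}1_{D>2|\varepsilon|}.\tag{5}$$
*Let $h=\int\zeta(a)\mathcal T_ah^0\,da$, where $\zeta\in C_c^\infty(\mathbb R^d)$, $h^0\in\mathfrak h$ and $\sup_I\|2^{N/2}U(s)h^0\|<\infty$. Then, for every $\phi\in\mathcal F$, the function $\langle\Lambda(s),U(s)h\otimes U(s)\phi\rangle$ is constant on $I$.*

*Proof.* Write $H=U(s)h$, $H^0=U(s)h^0$, $\Phi=U(s)\phi$ and $\Psi(s)=H\otimes\Phi$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$ and equal to $1$ on $[1/2,\infty)$. Put
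$$q_\chi(s)=\langle\Lambda(s),\chi(D)\Psi(s)\rangle.$$
For small $\varepsilon$, (5) gives
$$q_\chi(s+\varepsilon)-q_\chi(s)=\langle\Lambda(s+\varepsilon),[\chi(D),V(\varepsilon)]\Psi(s)\rangle.$$
Since $\Lambda$ is weakly continuous and hence bounded, Lemma 4 shows that $q_\chi'(s)=\langle\Lambda(s),\dot D\chi'(D)\Psi(s)\rangle$. By (4),
$$|q_\chi'(s)|\le\|\dot D\|\,\|w^{-1}\Lambda(s)\|\,\|w\chi'(D)\Psi(s)\|.\tag{6}$$

Translation invariance gives $H=\int\zeta(a)\mathcal T_aH^0\,da$. In the $m$-particle sector, fix the first position $x$ and take the norm in all other variables. The Minkowski and Cauchy–Schwarz inequalities give
$$\|H_m(x,\cdot)\|\le\int|\zeta(a)|\,\|H^0_m(x-a,\cdot)\|\,da\le\|\zeta\|_2\|H_m^0\|.$$
Put $c(\chi)=\int_{\mathbb R^d}|\chi'(|x|)|^2dx$. Since $|\chi'(D)|^2\le\sum_{i,j}|\chi'(|x_i-y_j|)|^2$, we obtain
$$\|\chi'(D)(H_m\otimes\Phi_n)\|^2\le mn\,c(\chi)\|\zeta\|_2^2\|H_m^0\|^2\|\Phi_n\|^2.$$
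Multiply by $(3/2)^m(1+n)^{-1}$ and sum, using $m(3/2)^m\le C2^m$. Together with (6), this gives $\sup_I|q_\chi'|\le C'c(\chi)^{1/2}$, where $C'$ does not depend on $\chi$.

We now use the standard logarithmic cut-off for sets of codimension at least two (compare [11]). Let $\rho$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_k(r)=\rho(-k^{-1}\log r)$. For $d\ge2$,
$$c(\chi_k)\le Ck^{-2}\int_{e^{-2k}}^{e^{-k}}r^{d-3}\,dr\le C/k.$$
Also $\chi_k(D)\to1$ strongly, because $D>0$ almost everywhere. Letting $k\to\infty$ proves the claim. ∎

### 3.3 Proof of Theorem 1

A free dynamics clearly satisfies (M). Conversely, assume (M).

For $G\in\operatorname{dom}2^{N/2}$, define $\Delta G\in\mathcal F\otimes\mathcal F$ by
$$(\Delta G)_{m,n}=\binom{m+n}{m}^{1/2}G_{m+n}.$$
The binomial theorem gives
$$\|\Delta G\|=\|2^{N/2}G\|,\qquad\|w^{-1}\Delta G\|^2\le\sum_k(1+k)(5/3)^k\|G_k\|^2\le C\|2^{N/2}G\|^2.\tag{7}$$
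Moreover,
$$\langle\Delta G,\psi\otimes\phi\rangle=\langle G,\psi\cdot\phi\rangle\tag{8}$$
for finite-particle vectors $\psi,\phi$. By continuity, (8) also holds for arbitrary vectors localized in disjoint sets.

**Step 1: the one-particle space is invariant.** Let $g,h^0$ satisfy (M), and let $h$ be obtained from $h^0$ as in Proposition 5. Fix $|t|\le t_0$. For $s$ between $-t$ and $0$, put $\Lambda(s)=\Delta U(s+t)g$.

By (7), both $\Lambda$ and $w^{-1}\Lambda$ are bounded. Each sector component of $\Lambda$ is continuous, so $\Lambda$ is weakly continuous. If $\psi,\phi$ are localized at distance greater than $2|\varepsilon|$, then (P), (C) and (8) give
$$\langle\Lambda(s+\varepsilon),U(\varepsilon)\psi\otimes U(\varepsilon)\phi\rangle=\langle U(s+t+\varepsilon)g,U(\varepsilon)(\psi\cdot\phi)\rangle=\langle\Lambda(s),\psi\otimes\phi\rangle.$$
By (3), this proves (5).

Take $\phi\in\mathcal F_n$ with $n\ge1$. Proposition 5, evaluated at $s=0$ and $s=-t$, yields
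$$\langle U(t)g,h\cdot\phi\rangle=\langle g\otimes\Omega+\Omega\otimes g,\;U(-t)h\otimes U(-t)\phi\rangle=0,$$
because $U(-t)h$ and $U(-t)\phi$ are orthogonal to $\Omega$. The admissible $h$ are dense in $\mathfrak h$, so the vectors $h\cdot\phi$ span a dense subspace of $\mathcal F_{n+1}$. Also $U(t)g\perp\Omega$. Thus $U(t)g\in\mathfrak h$.

By density and the group law, $u(t)=U(t)|_{\mathfrak h}$ is a unitary group on $\mathfrak h$.

**Step 2: all sectors evolve freely.** Suppose that $U(t)=\Gamma(u(t))$ on $\mathcal F_n$ for all $t$. Then $\mathcal F_1\otimes\mathcal F_n$ reduces $V$ and $D$. For any $G\in\mathcal F$, put
$$\Lambda(s)=\sqrt{n+1}\,(U(s)G)_{n+1}\in\mathcal F_1\otimes\mathcal F_n.$$
This function is bounded and continuous, and it satisfies (5) by the computation in Step 1. Proposition 5 gives
$$\langle U(t)G,\,u(t)h\cdot U(t)\phi\rangle=\langle G,h\cdot\phi\rangle$$
for all $\phi\in\mathcal F_n$ and a dense set of $h$. Since $G$ is arbitrary, $U(t)(h\cdot\phi)=u(t)h\cdot U(t)\phi$. Hence $U(t)=\Gamma(u(t))$ on $\mathcal F_{n+1}$, and induction completes the proof. ∎

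### 3.4 Proof of Corollary 3

(PL) gives (P) and shows that vacua evolve into vacua. Let $\psi\in\mathcal F(B)$ and $\phi\in\mathcal F(B')$, with $\operatorname{dist}(B,B')>4|t|$. Choose a spacelike Cauchy surface $\Sigma$ at time $t$ over $B_{|t|}$ and at time $0$ over $B'_{|t|}$.

By (IL), the evolution from time $0$ to $\Sigma$ leaves the factor $\phi$ unchanged. By (PL), it turns $\psi$ into a vector $\psi'$ localized over $B_{|t|}$. By (IL) again, the evolution from $\Sigma$ to time $t$ leaves the factor $\psi'$ unchanged.

Thus $U(t)(\psi\cdot\phi)=\psi'\cdot\phi'$, where $\psi'$ depends only on $\psi$ and $\phi'$ only on $\phi$. Setting either vector equal to $\Omega$ identifies this product as $U(t)\psi\cdot U(t)\phi$. Theorem 1 therefore applies to $t\mapsto U(t/2)$. ∎

## 4. Construction of an interacting dynamics

Theorem 1 says that an example must pass through states with very many particles. We start from an interaction with a cut-off and repeatedly shorten its range. At each step, a dense but short-lived cloud of messenger particles carries the previous interaction.

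The convergence scheme is modelled on the method of Anosov and Katok [12]. The use of mediators resembles the subdivision gadgets of Hamiltonian simulation [13].

### 4.1 Controlled Weyl operators

Write $\mathfrak h=L^2(Z)$ with $Z=\mathbb N\times\mathbb R^d\times\mathbb R$. A point $(\sigma,x,s)$ specifies a *species*, a position and a *clock*. Let $f_x$ denote the spatial translate of $f$ by $x$.

For real $f$, put $W(f)=\exp(a^*(f)-a(f))$. We use three standard facts:

* $W(f)W(g)=W(f+g)$ for real $f,g$.
* The map $f\mapsto W(f)$ is strongly continuous.
* The coherent state $W(f)\Omega$ factorizes over disjoint subsets of $Z$, and its configuration is a Poisson process with intensity $f^2$.

For $Y\subset Z$, regard a vector in $\mathcal F(Y)\otimes\mathcal F(Z\setminus Y)$ as a function of the finite configuration $X\subset Y$. Given real functions $F(X)\in L^2(Z\setminus Y)$, measurable in $X$, let $W[F]$ be the unitary that acts as $W(F(X))$ at fixed $X$. We say that the particles in $Y$ *control* it.

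### 4.2 Models with a cut-off

A **model of range $r$ and margin $\ell\ge10r$** consists of:

* finitely many species $\sigma$, each with a $1$-Lipschitz curve $\gamma_\sigma:\mathbb R\to\mathbb R^d$;
* finitely many **gates** $(\sigma,\theta,f)$, where $\theta\in\mathbb R$ and $f$ is a real, compactly supported $L^2$ function on these species, supported in $|x|\le r$.

A gate applies $W(f_x)$ whenever the clock of a particle of species $\sigma$ at position $x$ passes $\theta$.

Let $\Theta_\sigma$ be the set of *firing times* $\theta$ of species $\sigma$. Let $T_\sigma$ be the set of clock values of points $(\sigma,x,s)$ in the supports of the gate functions. We require that $\operatorname{dist}(\Theta_\sigma,T_\sigma)\ge\ell$, and that $\gamma_\sigma$ is constant on $[s-\ell,s+\ell]$ for every $s\in\Theta_\sigma\cup T_\sigma$.

Let $u(t)$ be the unitary transport along the measure-preserving flow
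$$(\sigma,x,s)\mapsto(\sigma,\;x+\gamma_\sigma(s+t)-\gamma_\sigma(s),\;s+t).$$
Species outside the model are left fixed. For $0\le t\le\ell$, define
$$U(t)=\Gamma(u(t))\,W[F_t],\qquad F_t(X)=\sum_{(\sigma,\theta,f)}\ \sum_{\substack{(\sigma,x,s)\in X\\ \theta-t<s\le\theta}}u(s-\theta)f_x.\tag{9}$$
The margin makes the controlling region disjoint from the supports of the displacements, so $W[F_t]$ is well defined.

For $t,t'\ge0$ with $t+t'\le\ell$, the controlling particles are at rest, and therefore
$$\Gamma(u(-t))\,W[F_{t'}]\,\Gamma(u(t))=W[F_{t+t'}-F_t].$$
It follows that $U(t')U(t)=U(t+t')$. For almost every $X$, we have $F_t(X)=0$ when $t$ is small. Hence (9) extends to a strongly continuous unitary group. This group commutes with translations and fixes $\Omega$.

Given $B$, split $W[F_t]$ into two commuting factors, according to whether the controlling particle lies in $B_r$. The first factor lies in $\mathcal A(B_{2r})$ and the second in $\mathcal A(B^c)$. The free motion has speed at most $1$. Dividing an arbitrary time interval into steps of length at most $\ell$ gives
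$$U(t)\mathcal A(B)U(-t)\subset\mathcal A\big(B_{|t|+2r(1+|t|/\ell)}\big).\tag{10}$$

### 4.3 Shortening the range

Fix $0<\eta\le r/20$. Partition the ball $|x|\le r$ into finitely many Borel cells of diameter at most $\eta$, and choose a point $e_j$ in each cell. For each gate $g=(\sigma,\theta,f)$, decompose $f=\sum_jf^j$ accordingly.

For each pair $c=(g,j)$, introduce a new *messenger* species with curve
$$\gamma_c(s)=e_j\min\{1,(2-|s|/r)_+\}.$$
For $0<\delta\le\eta$, let $\varphi_c^\pm$ be the positive multiple of the indicator function of
$$\{c\}\times\{|x|\le\delta\}\times\{|s\mp3r|\le\delta\}$$
with $\|\varphi_c^\pm\|^2=1/\delta$. Replace $g$ by the following gates, for all $j$:
$$(\sigma,\ \theta-3r,\ \varphi_c^-),\qquad(c,\ 0,\ \delta f^j_{-e_j}),\qquad(\sigma,\ \theta+3r,\ -\varphi_c^+).\tag{11}$$
The first gate emits about $1/\delta$ messengers. They travel to their cell, and each applies a fraction $\delta$ of $f^j$. They then return, and the third gate absorbs them.

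The new model has range $\eta$ and margin $r/2$. For old species, the firing times have moved by only $3r$. For messengers, the firing time is $0$, the set $T_c$ lies within $\delta$ of $\pm3r$, and $\gamma_c$ is constant on $|s|\le r$ and on $|s|\ge2r$.

Call the new dynamics $U'$, and continue to write $u$ for the extended free motion. Note that $u(6r)\varphi_c^-=\varphi_c^+$. For $0\le t\le r/2$ and a configuration $X$ of old particles, put
$$\Phi_t(X)=\sum_{g=(\sigma,\theta,f)}\sum_j\ \sum_{\substack{(\sigma,x,s)\in X\\ \theta-3r<s+t\le\theta+3r}}u(s-\theta+3r)(\varphi^-_{(g,j)})_x.$$
For states $\psi$ containing only old species, define the isometry $R\psi=W[\Phi_0]\psi$. It attaches the messenger clouds.

**Lemma 6.** *Fix $\eta$ and the partition. For every state $\psi$ of the old species and every $t_1<\infty$,*
$$\lim_{\delta\to0}\ \sup_{|t|\le t_1}\|U'(t)R\psi-RU(t)\psi\|=0.$$

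*Proof.* First let $0\le t\le r/2$. Removing the free motion, we must compare
$$W[F'_t]\,W[\Phi_0]\psi\qquad\text{with}\qquad W[\Phi_t]\,W[F_t]\psi.$$

Let $X$ be the configuration of those old particles whose clocks are within $4r$ of an old firing time of their species. It contains all old particles that control these operators. Because $\ell\ge10r$, none of the operators changes $X$. We can therefore work at fixed $X$. Write $\psi(X)$ for the state of the remaining old particles.

The first and third gates in (11) contribute exactly $\Phi_t(X)-\Phi_0(X)$ to $F'_t$. The second gates contribute
$$M(\Xi)=\delta\sum_{(c,x',s')\in\Xi}u(s')f^j_{x'-e_j},$$
where $\Xi$ is the configuration of messengers with clocks in $(-t,0]$, and $f^j,e_j$ are those belonging to $c$. The corresponding Weyl factors commute. Consequently,
$$\|U'(t)R\psi-RU(t)\psi\|^2=\int\mathbb E\,\big\|\big(W(M(\Xi))-W(F_t(X))\big)\psi(X)\big\|^2\,dX.\tag{12}$$
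Here $dX$ is the Fock measure on configurations, and $\Xi$ is Poisson with intensity $\Phi_t(X)^2$ restricted to clocks in $(-t,0]$.

Take any sequence with $\delta\to0$ and $t\to t_*\in[0,r/2]$. For almost every $X$, the positions are distinct and no clock equals any $\theta$ or $\theta-t_*$. Fix such an $X$.

The summand of $\Phi_t(X)$ belonging to $c=(g,j)$ and $(\sigma,x,s)$ is supported on points
$$(c,\ x+\xi+\gamma_c(s'),\ s'),\qquad|\xi|\le\delta,\quad|s'-(s-\theta)|\le\delta.$$
Eventually these supports are disjoint. If $\theta-t_*<s<\theta$, the support eventually lies entirely in the clock interval $(-t,0]$, where $\gamma_c=e_j$. Otherwise it eventually lies entirely outside that interval.

In the first case, the summand contributes
$$\delta\sum_{i=1}^{\nu}u(s'_i)f^j_{x+\xi_i}$$
to $M(\Xi)$, where $\nu$ is Poisson with mean $1/\delta$. Now $\delta\nu\to1$ in probability, and translations and $u$ are strongly continuous. So this contribution converges in probability, in $L^2(Z)$, to $u(s-\theta)f^j_x$.

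Summing the finitely many contributions gives $M(\Xi)-F_t(X)\to0$ in probability. The integrand in (12) therefore tends to zero, and it is bounded by $4\|\psi(X)\|^2$. Dominated convergence proves the claim uniformly for $0\le t\le r/2$.

The operators $U'(t)R-RU(t)$ have norm at most $2$, so the convergence is also uniform on compact sets of vectors. Telescoping along the orbit of $\psi$ gives all bounded positive times. Negative times follow from
$$U'(-t)R-RU(-t)=-U'(-t)\big(U'(t)R-RU(t)\big)U(-t).\qquad∎$$

### 4.4 Removing the cut-off

Model $0$ has two species at rest, range $r_0=1$ and margin $\ell_0=10$. It has one gate $(1,0,f)$, with $f$ supported in $\{2\}\times\{|x|\le1\}\times[0,1]$. Let $\psi_*$ be a unit one-particle vector of species $1$ with clock in $[-5,-4]$.

We obtain model $n+1$ from model $n$ by §4.3, numbering the new species consecutively. Thus the species exhaust $\mathbb N$. Write $U_n,r_n,\ell_n,R_n$ for the objects at stage $n$. Let $E_n$ project onto configurations in which some particle has its clock within $3r_n$ of one of its firing times in model $n$.

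Fix $\epsilon_n>0$ with $S=\sum_n\epsilon_n<\infty$. Fix also a dense sequence in $\mathcal F$, starting with $\psi_*$, each of whose members involves only finitely many species. Let $K_n$ consist of those among its first $n+1$ members that involve only the species of model $n$.

At step $n$, let $E'_\eta$ project onto configurations in which some old particle has its clock within $4\eta$ of $\theta$ or $\theta\pm3r_n$, for one of its old firing times $\theta$. For states $\phi$ of the old species,
$$\|R_n\phi-\phi\|\le2\|E_n\phi\|,\qquad\|E_{n+1}\phi\|\le\|E'_\eta\phi\|,\qquad\|E_{n+1}R_n\phi\|\le\|E'_\eta\phi\|.\tag{13}$$
The first bound holds because $R_n$ is the identity on $\ker E_n$. The second follows from (11). For the third, a messenger with clock within $3\eta$ of $0$ comes from a parent with clock within $3\eta+\delta$ of $\theta$.

As $\eta\to0$, we have $E'_\eta\to0$ strongly. First choose $\eta=r_{n+1}\le r_n/(20+n)$ so that
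$$\|E'_\eta U_n(t)\psi\|\le\epsilon_n\qquad(\psi\in K_n,\ |t|\le n+15).$$
Then use Lemma 6 to choose $\delta=\delta_n$ so that, for the same $\psi$ and $t$,
$$\|U_{n+1}(t)R_n\psi-R_nU_n(t)\psi\|\le\epsilon_n.$$
Every sufficiently small $\delta_n$ works. We impose one further smallness condition in §4.5.

Fix $\psi\in K_m$ and $|t|\le m+15$. For $n\ge m$, put $a_n=\|E_n\psi\|$ and $b_n=\|E_nU_n(t)\psi\|$. By (13),
$$\|U_{n+1}(t)\psi-R_nU_n(t)\psi\|\le2a_n+\epsilon_n.$$
Using (13) again,
$$a_{n+1}\le\epsilon_n,\qquad b_{n+1}\le2a_n+2\epsilon_n,\qquad\|U_{n+1}(t)\psi-U_n(t)\psi\|\le2a_n+2b_n+\epsilon_n.$$
The last bounds are summable, uniformly in $t$, and
$$\sum_{n\ge m}\|U_{n+1}(t)\psi-U_n(t)\psi\|\le6a_m+2b_m+11S.\tag{14}$$

Hence $U_n(t)$ converges strongly, uniformly on compact time intervals. So does $U_n(t)^*=U_n(-t)$. The limit $U(t)$ is therefore a strongly continuous unitary group. It commutes with translations and fixes $\Omega$.

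We have $r_n\to0$ and $r_{n+1}/\ell_{n+1}=2r_{n+1}/r_n\to0$. If $A\in\mathcal A(B)$, then (10) and strong closedness give $U(t)AU(-t)\in\mathcal A(B_{|t|+\varepsilon})$ for every $\varepsilon>0$. This operator thus commutes with all the algebras $\mathcal A((B_{|t|+\varepsilon})^c)$. They generate $\mathcal A((B_{|t|})^c)$, whose commutant is $\mathcal A(B_{|t|})$. This proves (L).

### 4.5 The interaction survives

In $U_0(15)\psi_*$, the original particle has its clock in $[10,11]$. It is accompanied by a Poisson number of particles of species $2$, with mean $\|f\|^2$. So $a_0=b_0=0$ for $\psi=\psi_*$ and $t=15$, and (14) gives
$$\|1_{N\ge2}\,U(15)\psi_*\|\ge\big(1-e^{-\|f\|^2}\big)^{1/2}-11S.$$
Choosing $\|f\|$ large and $S$ small proves statement 3.

The curve of a species never changes after it is introduced, so the curves define a free motion $u(t)$ on all of $\mathfrak h$. It suffices to prove statements 1 and 2 for each $U_n$.

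A species first present in model $k$ has, in every later model, firing times satisfying
$$|\theta|\le3\sum_{i\ge k}r_i<4r_k\le4.\tag{15}$$
For $t\le0$, the clock of $u(t)\psi_*$ is at most $-4$, so no gate fires. This proves statement 1.

For statement 2, we assign numbers $\kappa_\sigma$ to the species so that
$$s'+\kappa_{\sigma'}>\theta+\kappa_\sigma\quad\text{for every gate }(\sigma,\theta,f)\text{ and every }(\sigma',x,s')\in\operatorname{supp}f.\tag{16}$$
Start with $\kappa_1=5$ and $\kappa_2=6$. For a messenger $c$ of the gate $(\sigma,\theta,f)$, put $\kappa_c=\theta+\kappa_\sigma+2\delta_n$. The first and third gates in (11) then satisfy (16). By compactness of $\operatorname{supp}f$, so does the second once $\delta_n$ is small enough, which we require.

Along a chain of parents and messengers, the stages of introduction strictly increase. Hence (15) gives
$$\kappa_\sigma\le6+\sum_k(4r_k+2\delta_k)<11.$$

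We claim that every particle in $U_n(t)\psi_*$, $t\ge0$, has clock $s\ge t-\kappa_\sigma$. This holds at $t=0$. In a further step (9), a controlling particle satisfying the bound displaces only modes with clocks
$$s'+s-\theta>s+\kappa_\sigma-\kappa_{\sigma'}\ge t-\kappa_{\sigma'}.$$
The free motion then advances all clocks by the length of the step. This proves the claim.

For $t\ge15$, all clocks therefore exceed $4$, and by (15) no gate fires again. This proves statement 2 and completes the proof of Theorem 2. ∎
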